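\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\force}{\Vdash}
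\newcommand{\rest}{\restriction}

\title[The linear Katowice problem]{Retracts of $\Pw(\omega)/\fin$ and the linear Katowice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is consistent, with the continuum arbitrarily large, that $\Pw(\kappa)/\fin$ is a retract of $\Pw(\omega)/\fin$ for every infinite $\kappa<2^{\aleph_0}$. In this model the Banach spaces $\ell_\infty(\kappa)/c_0(\kappa)$, $\kappa<2^{\aleph_0}$, are all isomorphic to $\ell_\infty/c_0$, and the remainders $\beta\kappa\setminus\kappa$ have isomorphic free topological groups. Hence the linear version of the Katowice problem is independent of ZFC, and the theorem of Balcar and Frankiewicz has no linear analogue. In the same model every analytic quotient is a retract of $\Pw(\omega)/\fin$, and $\ell_\infty/c_0$ is primary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

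Rigidity problems for quotient Boolean algebras ask how much of the underlying set can be recovered from the quotient. We consider the algebras $\Pw(\kappa)/I$, where $I$ is a proper ideal on an infinite cardinal $\kappa$, chiefly the ideal $\fin$ of finite sets or the ideal $I_\lambda=[\kappa]^{<\lambda}$. The Stone space of $\Pw(\kappa)/\fin$ is $\kappa^*=\beta\kappa\setminus\kappa$, and the Banach space $C(\kappa^*)$ is $\ell_\infty(\kappa)/c_0(\kappa)$. A Boolean algebra $B$ is a \emph{retract} of $A$ if there are homomorphisms
\[
e\colon B\to A\quad\text{and}\quad r\colon A\to B\qquad\text{with}\quad r\circ e=\mathrm{id}_B .
\]
Equivalently, the Stone space of $B$ is homeomorphic to a retract of the Stone space of $A$. We also use the word retract for such homeomorphic copies.

One form of the rigidity problem concerns automorphisms. Rudin \cite{Rudin} obtained non-trivial automorphisms of $\Pw(\omega)/\fin$ from the Continuum Hypothesis, and Shelah \cite{Shelah} found a model without any. Veli\v{c}kovi\'c \cite{Velickovic} proved that under PFA all automorphisms of all the algebras $\Pw(\kappa)/\fin$ are trivial. Shelah and Stepr\=ans \cite{ShSt} and Larson and McKenney \cite{LM} showed that OCA and $\mathrm{MA}_{\aleph_1}$ suffice below the first inaccessible cardinal. Recently Po\'or and Zhang \cite{PZ} showed that these two axioms do not suffice at the first inaccessible.

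A more basic form of the problem asks whether $\Pw(\kappa)/\fin$ remembers the cardinal $\kappa$. This is the \emph{Katowice problem}, posed by Turza\'nski; see \cite{CDHV,HvM}. The two forms are related: an isomorphism between $\Pw(\omega)/\fin$ and $\Pw(\omega_1)/\fin$ would yield a non-trivial automorphism of $\Pw(\omega)/\fin$ \cite{CDHV}. For all other pairs of cardinals there is the following classical theorem of ZFC.

\begin{theorem}[Balcar--Frankiewicz \cite{BF}]\label{thm:BF}
If $\kappa<\lambda$ are infinite cardinals and $(\kappa,\lambda)\neq(\omega,\omega_1)$, then $\kappa^*$ and $\lambda^*$ are not homeomorphic.
\end{theorem}

By the Banach--Stone theorem, the Katowice problem asks whether the spaces $\ell_\infty(\kappa)/c_0(\kappa)$ can be isometric for different $\kappa$. By the theorem of Amir \cite{Amir} and Cambern \cite{Cambern}, it is the same to ask whether their Banach--Mazur distance can be less than $2$. This suggests two questions about the robustness of the phenomenon.

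\begin{question}[The linear Katowice problem]\label{q:linear}
Can the Banach spaces $\ell_\infty(\kappa)/c_0(\kappa)$ and $\ell_\infty(\lambda)/c_0(\lambda)$ be isomorphic for distinct infinite cardinals $\kappa$ and $\lambda$?
\end{question}

\begin{question}\label{q:retract}
Can $\kappa^*$ and $\lambda^*$ be retracts of each other for distinct infinite cardinals $\kappa$ and $\lambda$?
\end{question}

The density of $\ell_\infty(\kappa)/c_0(\kappa)$ and the weight of $\kappa^*$ are both $2^\kappa$, so both answers are negative under GCH. We show that both answers are consistently positive, for the pair $(\omega,\omega_1)$ and also for the pairs covered by Theorem~\ref{thm:BF}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\theta$ be an uncountable regular cardinal with $\theta^{<\theta}=\theta$. There is a ccc forcing extension in which $2^\kappa=\theta$ for every infinite $\kappa<\theta$, and in which $\Pw(\kappa)/I$ is a retract of $\Pw(\omega)/\fin$ whenever $\kappa<\theta$ is infinite and $I$ is a proper ideal on $\kappa$ of one of the following kinds:
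\begin{enumerate}[label=\textup{(\alph*)}]
\item $I=I_\lambda$ for an infinite cardinal $\lambda\le\kappa$;
\item $I$ is generated by fewer than $\theta$ sets;
\item $\kappa=\omega$ and $I$ is analytic.
\end{enumerate}
\end{theorem}

Some restriction on $I$ is needed; see Corollary~\ref{cor:limits}.

\begin{corollary}\label{cor:katowice}
In the model of Theorem~\ref{thm:main}, the following hold for all infinite $\kappa,\lambda<2^{\aleph_0}$.
\begin{enumerate}
\item The spaces $\kappa^*$ and $\lambda^*$ are retracts of each other.
\item The Banach spaces $\ell_\infty(\kappa)/c_0(\kappa)$ and $\ell_\infty(\lambda)/c_0(\lambda)$ are isomorphic, and their Banach--Mazur distance is at most $9$.
\item The free topological groups over $\kappa^*$ and $\lambda^*$ are isomorphic, and $C_p(\kappa^*)$ is linearly homeomorphic to $C_p(\lambda^*)$.
\end{enumerate}
If the ground model satisfies GCH, then in the extension, for arbitrary infinite $\kappa$ and $\lambda$,
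\[
\ell_\infty(\kappa)/c_0(\kappa)\cong\ell_\infty(\lambda)/c_0(\lambda)\quad\text{if and only if}\quad 2^\kappa=2^\lambda .
\]
\end{corollary}

Thus density can be a complete linear invariant of these spaces in a model where arbitrarily many of them have the same density. We do not obtain a homeomorphism between different remainders, and for uncountable $\kappa\ne\lambda$ there is none. What the corollary shows is that no property inherited by retracts, and no isomorphic property of Banach spaces, can tell $\kappa^*$ from $\lambda^*$ in ZFC.

The same model has two further features. Write $U(\lambda)$ for the space of uniform ultrafilters on $\lambda$, that is, the Stone space of $\Pw(\lambda)/I_\lambda$. A Banach space is \emph{primary} if in each decomposition of it into two closed summands, one summand is isomorphic to the whole space.

\begin{corollary}\label{cor:more}
In the model of Theorem~\ref{thm:main}:
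\begin{enumerate}
\item if $\lambda<2^{\aleph_0}$ has countable cofinality, then $U(\lambda)$ and $\omega^*$ are retracts of each other, and $C(U(\lambda))\cong\ell_\infty/c_0$;
\item $\ell_\infty/c_0$ is isomorphic to its $\ell_\infty$-sum $\ell_\infty(\ell_\infty/c_0)$, and is primary.
\end{enumerate}
\end{corollary}

The closest earlier results known to us are these.
\begin{enumerate}
\item Under CH, retractions of $\omega^*$ can be built by recursions of length $\omega_1$. Drewnowski and Roberts \cite{DR} used such a retraction, due to Negrepontis \cite{Negrepontis}, to derive Corollary~\ref{cor:more}(2) from CH. Brech and Koszmider \cite{BK} showed that $\ell_\infty/c_0$ is consistently not an $\ell_\infty$-sum. We know of no earlier proof of its primariness in a model where CH fails.
\item Baumgartner, Frankiewicz and Zbierski \cite{BFZ}, extending a method of Laver \cite{Laver}, proved that every Boolean algebra of size $2^{\aleph_0}$ may embed into $\Pw(\omega)/\fin$ while CH fails. This gives the map $e$, but not the map $r$.
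\end{enumerate}

We add $e$ by an iteration of the type used in \cite{Laver,BFZ}, and the proof of the chain condition follows theirs. The difficulty lies in $r$, which must be defined on all the reals of the final model. A recursion along these reals would have to fill uncountable gaps in $\Pw(\kappa)/I$. We avoid this by defining $r$ in one step, on the ground model algebra of \emph{names} for reals. The generic object is an array with one column for each subset of $\kappa$ and one row for each integer. For each point $\xi<\kappa$ we overwrite a distant row with the membership pattern of $\xi$. A given condition in the generic filter survives this operation for all $\xi$ outside a set in $I$, and compactness then produces $r$. We call the operation \emph{surgery}, after the argument in \cite{PZ} which modifies the top level of a condition without disturbing its commitments.

The paper is laid out as follows.
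\begin{enumerate}
\item Section~\ref{sec:prelim} collects the facts about retracts and ideals that we need.
\item Section~\ref{sec:forcing} describes the iteration.
\item Section~\ref{sec:properties} constructs $e$ and $r$, and proves Theorem~\ref{thm:main} and its corollaries.
\item Section~\ref{sec:questions} proves two limitations in ZFC and lists some questions.
\end{enumerate}

\section{Preliminaries, notations}\label{sec:prelim}

We identify subsets of $\omega$ with their characteristic functions. For $X\subseteq\kappa$ put $X^1=X$ and $X^0=\kappa\setminus X$. Our forcing notation follows \cite{Kunen}.

The disjoint sum of two spaces is denoted by $K\oplus L$. The free topological group over a compact space $K$, in the sense of Markov, is denoted by $\FF(K)$. Thus every continuous map from $K$ to a topological group extends uniquely to a continuous homomorphism on $\FF(K)$. We write $C_p(K)$ for $C(K)$ with the topology of pointwise convergence.

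The first lemma is an instance of Pe\l czy\'nski's decomposition method \cite{Pelczynski}, in a form close to \cite{Okunev}.

\begin{lemma}\label{lem:absorb}
Let $K$ be compact, and let $L\subseteq K$ be a retract of $K$ which is homeomorphic to $L\oplus L$. Then $\FF(K\oplus L)\cong\FF(K)$. Moreover, there is a linear bijection between $C(K)$ and $C(K\oplus L)$ which is a homeomorphism for the topologies of pointwise convergence, and such that both it and its inverse have norm at most $3$.
\end{lemma}

\begin{proof}
Let $\pi\colon K\to L$ be a retraction. Let $L'$ be a copy of $L$ disjoint from $K$, and let $\eta\colon L\oplus L'\to L$ be a homeomorphism. Define continuous maps $\varphi\colon K\oplus L'\to\FF(K)$ and $\psi\colon K\to\FF(K\oplus L')$ by
\begin{align*}
\varphi(x)&=x\cdot\pi(x)^{-1}\cdot\eta(\pi(x))\quad(x\in K), &\varphi(y)&=\eta(y)\quad(y\in L'),\\
\psi(x)&=x\cdot\pi(x)^{-1}\cdot\eta^{-1}(\pi(x))\quad(x\in K),
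\end{align*}
and extend them to continuous homomorphisms. Here $\pi(x)^{-1}$ is a group inverse, and $\eta^{-1}$ is the inverse map. Note that $\varphi=\eta$ on $L\oplus L'$ and $\psi=\eta^{-1}$ on $L$. Hence for $x\in K$,
\[
\psi(\varphi(x))=\psi(x)\cdot\psi(\pi(x))^{-1}\cdot\pi(x)=x,\qquad
\varphi(\psi(x))=\varphi(x)\cdot\varphi(\pi(x))^{-1}\cdot\pi(x)=x,
\]
and $\psi(\varphi(y))=y$ for $y\in L'$. So $\varphi$ and $\psi$ are inverse isomorphisms.

A continuous scalar function on a compact space extends to a homomorphism from the free topological group to the additive group of scalars. Composition with $\varphi$ and with $\psi$ therefore gives inverse linear maps between $C(K)$ and $C(K\oplus L')$. Both $\varphi$ and $\psi$ send points to words of length at most $3$, which gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:uniform}
If $\lambda$ is uncountable and has countable cofinality, then $\Pw(\omega)/\fin$ is a retract of $\Pw(\lambda)/I_\lambda$.
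\end{lemma}

\begin{proof}
Partition $\lambda$ into infinite sets $S_n$ whose cardinalities strictly increase to $\lambda$, and fix a uniform ultrafilter $\mathcal U_n$ on $S_n$. The maps $x\mapsto\bigcup_{n\in x}S_n$ and $X\mapsto\{n:X\cap S_n\in\mathcal U_n\}$ induce the required homomorphisms.
\end{proof}

From now on $V$ is the ground model and $\theta$ is as in Theorem~\ref{thm:main}. We need descriptions of ideals that keep their meaning as an iteration proceeds.

\begin{definition}\label{def:code}
Let $\kappa<\theta$ be an infinite cardinal. In a forcing extension of $V$, a \emph{code on $\kappa$} is an object $c$ of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item the family $([\kappa]^{<\lambda})^V$, for an infinite cardinal $\lambda\le\kappa$;
\item a family of fewer than $\theta$ subsets of $\kappa$, no finitely many of which cover $\kappa$;
\item if $\kappa=\omega$, a tree on $2\times\omega$ whose projection is a proper ideal on $\omega$.
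\end{enumerate}
In this extension and in any further one, $I(c)$ denotes the ideal generated by $c$ in cases (a) and (b), and the projection of $c$ in case (c).
\end{definition}

\begin{lemma}\label{lem:absolute}
Let $W\subseteq W'$ be forcing extensions of $V$, and let $c$ be a code in $W$. Then $I(c)^{W'}$ is a proper ideal, and $I(c)^{W'}\cap W=I(c)^W$. In a ccc extension of $V$, the code in \textup{(a)} defines $I_\lambda$.
\end{lemma}

\begin{proof}
The first assertion is clear in cases (a) and (b). In case (c), membership in the projection is a $\Sigma^1_1$ statement, and the statement that the projection is a proper ideal is $\Pi^1_2$. So Shoenfield's theorem applies. For the last assertion, an infinite subset of $\kappa$ in a ccc extension is contained in a ground model set of the same cardinality.
\end{proof}

\section{The main forcing}\label{sec:forcing}

Fix a partition $\langle A_i:i<\theta\rangle$ of $\theta$ into unbounded sets. For $\alpha<\theta$ let $i(\alpha)$ be the index with $\alpha\in A_{i(\alpha)}$. Each $A_i$ will be responsible for one ideal, and each $\alpha\in A_i$ for one element of the corresponding quotient.

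We define by recursion a finite support iteration $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\theta\rangle$, with limit $\PP_\theta$, and the following objects.
\begin{enumerate}[label=\textup{(P\arabic*)},start=0]
\item For $i<\theta$, an infinite cardinal $\kappa_i<\theta$ and a $\PP_{\min A_i}$-name $\dot c_i$ for a code on $\kappa_i$.
\item For $\alpha\in A_i$, a $\PP_\alpha$-name $\dot X_\alpha$ for a subset of $\kappa_i$.
\item For $\alpha<\theta$, a $\PP_{\alpha+1}$-name $\dot x_\alpha$ for an element of $2^\omega$.
\end{enumerate}
The choices in (P0) and (P1) are arbitrary for now; they are specified in \S\ref{sec:end}.

\subsection{The iterands}\label{sec:iterands}

Let $F\subseteq A_i$ be finite, and work in an extension in which $c_i$ and the sets $X_\beta$, $\beta\in F$, have been interpreted. A function $t\colon F\to2$ is \emph{legal} if
\[
\bigcap_{\beta\in F}X_\beta^{t(\beta)}\notin I(c_i).
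\]
Let $\Leg(F)$ be the set of legal functions on $F$. By Lemma~\ref{lem:absolute} it does not change in further extensions. Since $I(c_i)$ is a proper ideal, the empty function is legal, restrictions of legal functions are legal, and a legal function has a legal extension to any larger finite subset of $A_i$. Once the reals $x_\beta$, $\beta\in F$, have been added, we write
\[
x_F(n)=\langle x_\beta(n):\beta\in F\rangle
\]
for the $n$th \emph{row} on $F$.

\begin{definition}\label{def:Q}
Let $\alpha\in A_i$, and work in the extension by $\PP_\alpha$. A condition in $\QQ_\alpha$ is a pair $(s,F)$ such that $s\in2^{<\omega}$, $F$ is a finite subset of $A_i\cap\alpha$, and
\begin{equation}\label{eq:valid}
x_F(n)\in\Leg(F)\qquad\text{for all }n\ge|s|.
\end{equation}
We let $(s',F')\le(s,F)$ if $s\subseteq s'$, $F\subseteq F'$, and
\begin{equation}\label{eq:order}
x_F(n)\cup\{(\alpha,s'(n))\}\in\Leg(F\cup\{\alpha\})\qquad\text{whenever }|s|\le n<|s'|.
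\end{equation}
We call $s$ the \emph{stem} of $(s,F)$. The real $x_\alpha$ is the union of the stems of the conditions in the generic filter.
\end{definition}

\begin{observation}\label{obs:basic}
The properties of legal functions listed above give the following.
\begin{enumerate}[label=(\roman*)]
\item The order is transitive, and $(\emptyset,\emptyset)$ is the largest condition.
\item Every condition $(s,F)$ has extensions $(s',F)$ with $s'$ arbitrarily long. Hence $x_\alpha\in2^\omega$.
\item The condition $(s,F)$ forces that $s\subseteq x_\alpha$ and that $x_{F\cup\{\alpha\}}(n)$ is legal for all $n\ge|s|$.
\end{enumerate}
\end{observation}

\subsection{Two kinds of conditions}\label{sec:kinds}

An \emph{array of height $n$} is a function $\sigma\colon D\to2^n$, where $D\subseteq\theta$ is finite. For $F\subseteq D$ and $k<n$ write $\sigma_F(k)=\langle\sigma(\beta)(k):\beta\in F\rangle$. Let $p_\sigma$ be the sequence with support $D$ whose value at $\alpha\in D$ is the canonical name for
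\[
\bigl(\sigma(\alpha),\ D\cap A_{i(\alpha)}\cap\alpha\bigr).
\]

\begin{lemma}\label{lem:arrays}
For every array $\sigma$, the sequence $p_\sigma$ is a condition, and it forces $\sigma(\alpha)\subseteq\dot x_\alpha$ for all $\alpha\in\dom\sigma$. If $\sigma\subseteq\tau$ are arrays of the same height, then $p_\tau\le p_\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma\colon D\to2^n$ and $\alpha\in D$, and suppose inductively that $p_\sigma\rest\alpha\in\PP_\alpha$. We must check that $p_\sigma\rest\alpha$ forces \eqref{eq:valid} for $F=D\cap A_{i(\alpha)}\cap\alpha$. This is clear if $F$ is empty. Otherwise let $\beta=\max F$. Then $p_\sigma(\beta)=(\sigma(\beta),F\setminus\{\beta\})$, and Observation~\ref{obs:basic}(iii) shows that $x_F(k)$ is forced to be legal for all $k\ge n$.

For the last assertion, the stems of $p_\sigma$ and $p_\tau$ agree on $D$, so \eqref{eq:order} is vacuous.
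\end{proof}

It is important that \emph{every} array gives a condition, whether or not its rows are legal. A condition $p_\sigma$ restricts only the rows beyond its height.

\begin{definition}
A condition $p$ is \emph{decided} if for every $\alpha\in\supp(p)$ there are $s^p_\alpha$, $F^p_\alpha$ and $T^p_\alpha$ in $V$ such that
\[
p\rest\alpha\ \force\ p(\alpha)=(s^p_\alpha,F^p_\alpha)\ \text{ and }\ \Leg(F^p_\alpha\cup\{\alpha\})=T^p_\alpha .
\]
\end{definition}

The conditions $p_\sigma$ need not be decided, and we shall use both kinds.

\section{Main properties of the forcing}\label{sec:properties}

\begin{lemma}\label{lem:main}
Let $\gamma\le\theta$.
\begin{enumerate}[label=\textup{\arabic*)},start=0]
\item For every $p\in\PP_\gamma$, every $m<\omega$ and every finite $D_0\subseteq\gamma$, there is an array $\sigma$ of height at least $m$ such that $D_0\subseteq\dom\sigma\subseteq\gamma$ and $p_\sigma\le p$.
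\item $\PP_\gamma$ is ccc.
\item The decided conditions are dense in $\PP_\gamma$.
\end{enumerate}
Now let $G\subseteq\PP_\theta$ be generic, fix $i<\theta$, and write $A=A_i$, $\kappa=\kappa_i$ and $I=I(c_i)$. Suppose that $\{X_\beta:\beta\in A\}=\Pw(\kappa)$ in $V[G]$. Then the following hold in $V[G]$.
\begin{enumerate}[label=\textup{\arabic*)},start=3]
\item There is a homomorphism $e\colon\Pw(\kappa)/I\to\Pw(\omega)/\fin$ with $e([X_\beta])=[x_\beta]$ for all $\beta\in A$.
\item There is a homomorphism $r\colon\Pw(\omega)/\fin\to\Pw(\kappa)/I$ with $r([x_\beta])=[X_\beta]$ for all $\beta\in A$.
\end{enumerate}
\end{lemma}

We prove the items in turn in \S\S\ref{sec:density}--\ref{sec:retraction}.

\subsection{Density and the chain condition: items 0)--2)}\label{sec:density}

\begin{proof}[Proof of \textup{0)}]
By Lemma~\ref{lem:arrays} we can always enlarge the domain of an array, so we may ignore $D_0$. We use induction on $\gamma$. For $\gamma=0$ take the empty array. The limit case follows from the finiteness of supports.

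Let $\gamma=\alpha+1$. Choose $q\le p\rest\alpha$ which forces $p(\alpha)=(s,F)$ and $\Leg(F\cup\{\alpha\})=T$ for some $s,F,T\in V$. By the induction hypothesis there is an array $\sigma$ of height $n\ge\max(m,|s|)$ with $F\subseteq\dom\sigma\subseteq\alpha$ and $p_\sigma\le q$.

Let $|s|\le k<n$. The condition $p_\sigma$ forces that $x_F(k)=\sigma_F(k)$, and by \eqref{eq:valid} it forces this row to be legal. Hence $\sigma_F(k)$ has an extension in $T$. So there is $s'\in2^n$ extending $s$ such that
\[
\sigma_F(k)\cup\{(\alpha,s'(k))\}\in T\qquad\text{whenever }|s|\le k<n .
\]
Let $\tau=\sigma\cup\{(\alpha,s')\}$. Then $p_\tau\rest\alpha=p_\sigma$ forces $p_\tau(\alpha)\le(s,F)$, so $p_\tau\le p$.
\end{proof}

\begin{proof}[Proof of \textup{1)}]
By item 0) it suffices to consider uncountably many conditions of the form $p_\sigma$. By the $\Delta$-system lemma, two of the arrays, say $\sigma$ and $\tau$, have the same height and agree on the intersection of their domains. By Lemma~\ref{lem:arrays}, $p_{\sigma\cup\tau}$ extends both $p_\sigma$ and $p_\tau$.
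\end{proof}

\begin{proof}[Proof of \textup{2)}]
We use induction on $\alpha=\max\supp(p)$. First extend $p\rest\alpha$ to decide $p(\alpha)=(s,F)$ and then $\Leg(F\cup\{\alpha\})$. Next extend the result to a decided $q\in\PP_\alpha$. The condition $q^\frown p(\alpha)$ is decided and extends $p$.
\end{proof}

\subsection{The generic embedding: item 3)}\label{sec:embedding}

\begin{proof}[Proof of \textup{3)}]
Let $F\subseteq A$ be finite and nonempty. By item 0) there is $p_\sigma\in G$ with $F\subseteq\dom\sigma$. Observation~\ref{obs:basic}(iii), applied at $\max F$, shows that $x_F(n)$ is legal for all but finitely many $n$. Thus for every $t\colon F\to2$,
\[
\bigcap_{\beta\in F}X_\beta^{t(\beta)}\in I\quad\text{implies that}\quad\{n:x_F(n)=t\}\text{ is finite}.
\]
So every Boolean relation among the classes $[X_\beta]$ also holds among the classes $[x_\beta]$. By Sikorski's extension criterion, $[X_\beta]\mapsto[x_\beta]$ defines a homomorphism.
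\end{proof}

\subsection{The retraction: item 4)}\label{sec:retraction}

We work in $V[G]$. For $\xi<\kappa$ define $t_\xi\colon A\to2$ by
\[
t_\xi(\beta)=1\quad\text{if and only if}\quad\xi\in X_\beta .
\]
The \emph{error set} of a decided condition $p\in G$ is
\[
\Err(p)=\bigl\{\xi<\kappa:\ t_\xi\rest(F^p_\alpha\cup\{\alpha\})\notin T^p_\alpha\ \text{ for some }\alpha\in A\cap\supp(p)\bigr\}.
\]
Since $p\in G$, each $T^p_\alpha$ is the actual value of $\Leg(F^p_\alpha\cup\{\alpha\})$. So $\Err(p)$ is a finite union of sets $\bigcap_\beta X_\beta^{t(\beta)}$ with $t$ not legal, and therefore
\begin{equation}\label{eq:err}
\Err(p)\in I .
\end{equation}

\subsubsection{The surgery}

\begin{lemma}\label{lem:surgery}
Let $\xi<\kappa$ and let $B\subseteq A$ be finite. Let $P\subseteq G$ be a finite set of decided conditions such that $\xi\notin\Err(p)$ for all $p\in P$. Then for every sufficiently large $m$ there is $q\in\PP_\theta$ such that $q\le p$ for all $p\in P$, and
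\[
q\force\ \dot x_\beta(m)=t_\xi(\beta)\qquad\text{for all }\beta\in B .
\]
\end{lemma}

The condition $q$ will usually not belong to $G$. In the displayed formula, $t_\xi(\beta)$ is a fixed element of $\{0,1\}$, computed in $V[G]$.

\begin{proof}
Let $D\subseteq\theta$ be a finite set which contains $B$, the supports of all $p\in P$, and all the sets $F^p_\alpha$. Let $m$ be at least the length of every stem $s^p_\alpha$. Define an array $\tau\colon D\to2^{m+1}$ by
\[
\tau(\beta)(k)=\begin{cases}
t_\xi(\beta)&\text{if }k=m\text{ and }\beta\in A,\\
x_\beta(k)&\text{otherwise.}
\end{cases}
\]
This is a finite object, so it belongs to $V$. Let $q=p_\tau$. By Lemma~\ref{lem:arrays}, $q$ is a condition, and it forces the required values of $\dot x_\beta(m)$.

Fix $p\in P$. We prove by induction on $\alpha\le\theta$ that $q\rest\alpha\le p\rest\alpha$. Only the step from $\alpha$ to $\alpha+1$ with $\alpha\in\supp(p)$ needs an argument. Write $s,F,T$ for $s^p_\alpha,F^p_\alpha,T^p_\alpha$. By the induction hypothesis and Lemma~\ref{lem:arrays}, $q\rest\alpha$ forces that
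\[
p(\alpha)=(s,F),\qquad\Leg(F\cup\{\alpha\})=T,\qquad x_F(k)=\tau_F(k)\ \text{ for all }k\le m .
\]
Since $p\in G$ we have $s\subseteq x_\alpha$, and since $|s|\le m$ it follows that $s\subseteq\tau(\alpha)$. Also $F\subseteq D\cap A_{i(\alpha)}\cap\alpha$. By \eqref{eq:order}, it remains to verify that
\begin{equation}\label{eq:rows}
\tau_{F\cup\{\alpha\}}(k)\in T\qquad\text{whenever }|s|\le k\le m .
\end{equation}
The set $F\cup\{\alpha\}$ is contained in $A_{i(\alpha)}$, so it is either contained in $A$ or disjoint from $A$.

\emph{Case A: $k=m$ and $\alpha\in A$.} The row in \eqref{eq:rows} is $t_\xi\rest(F\cup\{\alpha\})$. It belongs to $T$ because $\xi\notin\Err(p)$.

\emph{Case B: $k<m$ or $\alpha\notin A$.} The row in \eqref{eq:rows} is the actual row $x_{F\cup\{\alpha\}}(k)$ of $V[G]$. It belongs to $T$ by Observation~\ref{obs:basic}(iii), because $p\in G$.

Hence $q\rest\alpha$ forces $q(\alpha)\le p(\alpha)$.
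\end{proof}

\begin{remark}
The lemma does not require $t_\xi$ to be legal on $D\cap A$. This is why it does not suffice to extend a common lower bound of $P$ in $G$. Such a bound makes further commitments, and its error set may contain $\xi$. The condition $q$ keeps the stems given by $G$ and postpones all further commitments until after row $m$.
\end{remark}

\subsubsection{Ultrafilters on the algebra of names}

Let $\mathbb B$ be the Boolean completion of $\PP_\theta$, computed in $V$. We identify conditions with their images in $\mathbb B$, and $G$ with the ultrafilter it generates. Let $\mathbb A=(\mathbb B^\omega)^V$, a Boolean algebra under the coordinatewise operations. Its elements are names for subsets of $\omega$, and the map
\[
b\longmapsto b^G=\{n:b(n)\in G\}
\]
is a homomorphism from $\mathbb A$ onto $\Pw(\omega)^{V[G]}$. We use three kinds of elements of $\mathbb A$:
\begin{itemize}
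\item for $p\in\PP_\theta$, the constant sequence $\bar p$ with value $p$;
\item for $m<\omega$, the sequence $u_m$ which is $0$ below $m$ and $1$ from $m$ on;
\item for $\beta\in A$ and $j<2$, the sequence $b_\beta^j$ given by $b^j_\beta(n)=\|\dot x_\beta(n)=j\|$.
\end{itemize}
Note that $b^0_\beta$ is the complement of $b^1_\beta$, and that $(b^1_\beta)^G=x_\beta$.

\begin{proof}[Proof of \textup{4)}]
For $\xi<\kappa$ consider the following subset of $\mathbb A$:
\[
\mathcal F_\xi=\{\bar p:p\in G\text{ is decided and }\xi\notin\Err(p)\}\ \cup\ \{u_m:m<\omega\}\ \cup\ \{b_\beta^{t_\xi(\beta)}:\beta\in A\}.
\]
By Lemma~\ref{lem:surgery}, the meet of finitely many members of $\mathcal F_\xi$ has a nonzero $m$th coordinate for all sufficiently large $m$. So, in $V[G]$, we can extend $\mathcal F_\xi$ to an ultrafilter $\mathcal U_\xi$ on $\mathbb A$. Define a homomorphism $\rho\colon\mathbb A\to\Pw(\kappa)$ by
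\[
\rho(b)=\{\xi<\kappa:b\in\mathcal U_\xi\}.
\]
By the choice of $\mathcal F_\xi$ we have $\rho(b^1_\beta)=X_\beta$ for every $\beta\in A$.

Suppose that $b^G$ is finite. By item 2) and genericity, there are $m<\omega$ and a decided $p\in G$ such that $p\wedge b(n)=0$ for all $n\ge m$. In other words, $\bar p\wedge u_m\wedge b=0$. If $\xi\notin\Err(p)$, then $\bar p$ and $u_m$ belong to $\mathcal U_\xi$, so $b$ does not. Hence $\rho(b)\subseteq\Err(p)$, and $\rho(b)\in I$ by \eqref{eq:err}.

Thus the kernel of the surjection $b\mapsto[b^G]$ from $\mathbb A$ onto $\Pw(\omega)/\fin$ is contained in the kernel of $b\mapsto[\rho(b)]_I$. It follows that
\[
r([b^G])=[\rho(b)]_I
\]
is a well-defined homomorphism from $\Pw(\omega)/\fin$ to $\Pw(\kappa)/I$. Finally, $r([x_\beta])=[\rho(b^1_\beta)]=[X_\beta]$ for every $\beta\in A$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:end}

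\begin{proof}[Proof of Theorem~\ref{thm:main}]
By items 0) and 1) of Lemma~\ref{lem:main}, whatever choices are made in (P0) and (P1), each $\PP_\gamma$ is ccc and has a dense subset of size at most $|\gamma|+\aleph_0$. Since $\theta$ is regular, every code and every bounded subset of $\theta$ in the final model appears at some stage $\gamma<\theta$. Since $\theta^{<\theta}=\theta$, at most $\theta$ nice names for such objects have to be considered at each stage.

Each $A_i$ is unbounded in $\theta$, and so is $\{\min A_i:i<\theta\}$. The usual bookkeeping therefore lets us make the choices in (P0) and (P1) so that in $V[G]$:
\begin{itemize}
\item for every infinite $\kappa<\theta$ and every code $c$ on $\kappa$, there is $i<\theta$ with $\kappa_i=\kappa$ and $c_i=c$;
\item $\{X_\beta:\beta\in A_i\}=\Pw(\kappa_i)$ for every $i<\theta$.
\end{itemize}

By Lemma~\ref{lem:absolute}, every ideal $I$ as in the theorem is $I(c_i)$ for some $i$. Items 3) and 4) give homomorphisms $e$ and $r$ with $r\circ e=\mathrm{id}$, so $\Pw(\kappa)/I$ is a retract of $\Pw(\omega)/\fin$.

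Counting nice names gives $2^\kappa\le\theta$ for all $\kappa<\theta$. On the other hand, $\Pw(\kappa)/\fin$ embeds into $\Pw(\omega)/\fin$, so $\kappa<2^\kappa\le2^{\aleph_0}$ for every infinite $\kappa<\theta$. Hence $2^{\aleph_0}=\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:katowice}]
By Theorem~\ref{thm:main}, $\lambda^*$ is a retract of $\omega^*$. The space $\omega^*$ is a clopen subset, and hence a retract, of $\kappa^*$. This proves (1).

For (2) and (3), assume $\kappa\le\lambda$. Both $\lambda^*\oplus\lambda^*$ and $\kappa^*\oplus\lambda^*$ are homeomorphic to $\lambda^*$. Now apply Lemma~\ref{lem:absorb} with $K=\kappa^*$ and with $L$ a retract of $K$ homeomorphic to $\lambda^*$.

If GCH holds in $V$, then $2^\mu=\mu^+$ in $V[G]$ for all $\mu\ge\theta$. So for $\kappa\ne\lambda$, the equality $2^\kappa=2^\lambda$ holds exactly when $\kappa,\lambda<\theta$. As $2^\kappa$ is the density of $\ell_\infty(\kappa)/c_0(\kappa)$, the last assertion follows.
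\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
(1) We may assume that $\lambda$ is uncountable. Theorem~\ref{thm:main} and Lemma~\ref{lem:uniform} show that $U(\lambda)$ and $\omega^*$ are retracts of each other. Each of them is homeomorphic to the sum of two copies of itself. Two applications of Lemma~\ref{lem:absorb} give
\[
C(\omega^*)\cong C(\omega^*\oplus U(\lambda))\cong C(U(\lambda)).
\]

(2) Write $E=\ell_\infty/c_0$. Let $I$ be the Borel ideal of those subsets of $\omega\times\omega$ whose vertical sections are all finite, and let $L$ be the Stone space of $\Pw(\omega\times\omega)/I$. Then $C(L)=\ell_\infty(E)$, and both $L\oplus L$ and $\omega^*\oplus L$ are homeomorphic to $L$. By Theorem~\ref{thm:main}(c) and Lemma~\ref{lem:absorb}, $E\cong\ell_\infty(E)$.

Suppose that $E=Y\oplus Z$. Drewnowski and Roberts \cite{DR} proved in ZFC that in this situation one of the summands has a complemented subspace isomorphic to $E$. Say $Y\cong E\oplus Y'$. Then $Y\cong E\oplus E\oplus Y'\cong E\oplus Y$, while
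\[
E\cong\ell_\infty(Y)\oplus\ell_\infty(Z)\cong Y\oplus\ell_\infty(Y)\oplus\ell_\infty(Z)\cong Y\oplus E .
\]
Hence $Y\cong E$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:questions}

Retractions as in Theorem~\ref{thm:main} have strong effects on the order $\le^*$ of eventual dominance on $\omega^\omega$. Given a proper ideal $J\supseteq\fin$ on $\kappa$, let $\widehat J$ be the ideal on $\kappa\times\omega$ generated by the sets $S\times\{n\}$ with $S\in J$ and $n<\omega$.

\begin{proposition}\label{prop:bounded}
Suppose that $\Pw(\kappa\times\omega)/\widehat J$ is a retract of $\Pw(\omega)/\fin$. Then there are functions $f_\alpha\in\omega^\omega$, $\alpha<\kappa$, such that for every $S\subseteq\kappa$, the set $\{f_\alpha:\alpha\in S\}$ is $\le^*$-bounded if and only if $S$ is a countable union of members of $J$.
\end{proposition}

\begin{proof}
Let $e$ and $r$ witness the hypothesis. Choose pairwise disjoint representatives $y_n$ of the classes $e([\kappa\times\{n\}])$, and representatives $z_\alpha$ of the classes $e([\{\alpha\}\times\omega])$. Each $y_n\cap z_\alpha$ is finite; let $f_\alpha(n)$ be the least $k$ with $y_n\cap z_\alpha\subseteq k$.

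Let $S\in J$, and let $z$ represent $e([S\times\omega])$. Then $z$ has finite intersection with each $y_n$, and $z_\alpha\setminus z$ is finite for $\alpha\in S$. So any $g$ with $y_n\cap z\subseteq g(n)$ for all $n$ bounds $\{f_\alpha:\alpha\in S\}$. Countable unions of bounded sets are bounded, which gives one direction.

Conversely, suppose that $f_\alpha\le^*g$ for all $\alpha\in S$. Put $y=\bigcup_n(y_n\setminus g(n))$, and let $Y$ represent $r([y])$. Since $y_n\setminus y$ is finite, the set $S_n=\{\alpha:(\alpha,n)\notin Y\}$ belongs to $J$. For $\alpha\in S$ the set $y\cap z_\alpha$ is finite, so $Y\cap(\{\alpha\}\times\omega)\in\widehat J$, and thus $\alpha\in S_n$ for some $n$. Hence $S\subseteq\bigcup_nS_n$.
\end{proof}

\begin{corollary}\label{cor:limits}
The following hold in ZFC.
\begin{enumerate}
\item If $\Pw(\kappa)/\fin$ is a retract of $\Pw(\omega)/\fin$ for some uncountable $\kappa$, then $\mathfrak b=\aleph_1$.
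\item If $2^{\aleph_1}<2^{\aleph_2}$, then some quotient of $\Pw(\omega_1)$ by a proper ideal is not a retract of $\Pw(\omega)/\fin$. In particular, for $\theta=\omega_2$ the restriction on $I$ in Theorem~\ref{thm:main} cannot be omitted.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition~\ref{prop:bounded} with $J=\fin$, for which $\widehat J=\fin$. For (2), fix $\aleph_2$ uncountable subsets of $\omega_1$ with pairwise countable intersections. Together with the singletons, their subfamilies generate $2^{\aleph_2}$ distinct $\sigma$-ideals on $\omega_1$. There are only $2^{\aleph_1}$ sequences $\langle f_\alpha:\alpha<\omega_1\rangle$, so the conclusion of Proposition~\ref{prop:bounded} fails for one of these ideals.
\end{proof}

So Martin's Axiom $\mathrm{MA}_{\aleph_1}$ gives a negative answer to Question~\ref{q:retract} for the pair $(\omega,\omega_1)$. The argument uses the Boolean structure and does not seem to apply to linear maps.

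\begin{question}
Is it consistent with $\mathrm{MA}_{\aleph_1}$ that $\ell_\infty(\omega_1)/c_0(\omega_1)$ is isomorphic to $\ell_\infty/c_0$?
\end{question}

By Theorem~\ref{thm:BF} and the Amir--Cambern theorem, the distance in the next question is at least $2$. By Corollary~\ref{cor:katowice} it can be at most $9$.

\begin{question}
How small can the Banach--Mazur distance between $\ell_\infty(\omega_1)/c_0(\omega_1)$ and $\ell_\infty(\omega_2)/c_0(\omega_2)$ be?
\end{question}

Theorem~\ref{thm:BF} does not apply to spaces of uniform ultrafilters, so Corollary~\ref{cor:more}(1) might admit a substantial improvement. We were not able to make $r$ injective in this case.

\begin{question}
Is it consistent that $U(\aleph_\omega)$ is homeomorphic to $\omega^*$?
\end{question}

Finally, the definition of $\rho$ treats the points of $\kappa$ one at a time, and we do not know a substitute for this in the noncommutative setting.

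\begin{question}
Is it consistent that the Calkin algebras of $\ell_2(\omega)$ and $\ell_2(\omega_1)$, both taken modulo the compact operators, are isomorphic as Banach spaces?
\end{question}

\end{document}
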